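# A short proof of multiplicity one at the first singular time of mean curvature flow in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a tangent flow of multiplicity $m>1$ of an embedded mean curvature flow in $\mathbb R^3$ can be perturbed away. We give a short proof of the stronger, known fact that such a tangent flow never occurs. The proof is a two-point maximum principle whose barrier is the heat potential of $|A|^2$. From the theory of the flow it uses only Huisken's monotonicity formula, White's local regularity theorem, and Ilmanen's local Gauss–Bonnet estimate.

## 1. Introduction

Let $(M_t)_{0\le t<T}$ be a smooth mean curvature flow of closed embedded surfaces in $\mathbb R^3$. Let $m$ be a positive integer and $\Sigma$ a nonempty smooth properly embedded surface, compact or not. We call $m\sqrt{-t}\,\Sigma$ a *tangent flow* at $(y,T)$ if, for some $\lambda_i\to\infty$ and every $t<0$, the area measures of $\lambda_i(M_{T+t/\lambda_i^2}-y)$ converge to $m$ times the area measure of $\sqrt{-t}\,\Sigma$. Ilmanen [I] conjectured that $m=1$ always. The main theorem of [Sun] is the following.

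**Theorem A.** *Suppose that $m\sqrt{-t}\,\Sigma$ is a tangent flow at $(y,T)$ and $m>1$. Given $\epsilon_0>0$, there are $t_0\in[0,T)$ and a closed embedded surface $\tilde M_{t_0}$, isotopic to $M_{t_0}$ and at Hausdorff distance less than $\epsilon_0\sqrt{T-t_0}$ from it, such that the smooth flow starting from $\tilde M_{t_0}$ never has $m\sqrt{-t}\,\Sigma$ as a tangent flow.*

We prove a stronger statement.

**Theorem B.** *If $m\sqrt{-t}\,\Sigma$ is a tangent flow at $(y,T)$, then $m=1$.*

Theorem A follows at once. No smooth flow of closed embedded surfaces has such a tangent flow with $m>1$, so no perturbation is needed.

### Known proofs

- Sun's proof of Theorem A is written for compact $\Sigma$. It uses Ilmanen's decomposition of the flow into layers, which rests on theorems of Allard and Simon. It also uses the entropy instability theorem of Colding–Minicozzi [CM1], a theory of local entropy, and an explicit perturbation.
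- Li–Wang [LW] proved Theorem B under a type I bound on the mean curvature.
- Bamler–Kleiner [BK] first proved Theorem B in general, in a 58-page paper that also treats all blow-up limits and flows through singularities. They integrate the logarithm of a separation function. This requires a smoothed local scale, cutoffs at necks modelled on minimal surfaces, and integral bounds on the remaining region.
- The simplest previous proof I know is the 18-page proof of Sun–Wang–Xue [SWX]. It combines a monotonicity formula for Gaussian harmonic extensions with a study of functions that alternate in sign from sheet to sheet. It relies on Ilmanen's smoothness theorem for tangent flows, on the compactness theorem for shrinkers [CM2], and on the connectedness of shrinkers.

### What is new

Theorem B is due to Bamler and Kleiner; what is new here is the proof. It needs no regularity theory for varifolds, no decomposition into sheets and necks, and no theorem about shrinkers or minimal surfaces. The surface $\Sigma$ enters only in the last paragraph. Like [Sun] and [SWX], we consider the flow only up to its first singular time.

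The new ingredient is the barrier of Proposition 2. The heat potential $W$ of $|A|^2$ is a supersolution of the heat equation on the flow, and Gauss–Bonnet bounds it in $L^1$. In dimension two, the potential of a source that persists for all time is infinite, because $\int^\infty dt/t=\infty$. So wherever $W$ is bounded, every static blow-up is flat. At such points the square root of the distance to the next sheet is a supersolution, and subtracting $W$ keeps the maximum principle away from all other points. Thus the sheets cannot approach each other as fast as the flow shrinks.

The idea that the separation of sheets gives a supersolution comes from [BK]; see also [CM3]. Two-point maximum principles of this kind go back to [H2, A]. An iteration using the heat equation on the flow also appears, for a different quantity, in [SWX]. Lemma 1 is a weak form of Simon's decomposition lemma [Si], and we prove it directly.

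## 2. Three classical facts

Translate so that $(y,T)=(0,0)$. A *blow-up sequence* is $M^i_t=\lambda_iM_{t/\lambda_i^2}$ with $\lambda_i\to\infty$; we freely discard finitely many terms. The letter $C$ denotes constants that depend only on the initial surface. The estimates below hold with the same constants for all parabolic rescalings of the flow.

Let $\nu$ be a unit normal, $A$ the second fundamental form, and $\vec H$ the mean curvature vector. Let $\square=\frac{d}{dt}-\Delta$ be the heat operator along the flow. For an ambient function, $\square f=\partial_tf-\operatorname{tr}_{TM}D^2f$. Put
$$\rho(z,a)=\frac{e^{-|z|^2/4a}}{4\pi a},\qquad d\gamma_t=\rho(x,-t)\,d\mathcal H^2|_{M_t},\qquad \phi=\Big|\vec H+\frac{x^\perp}{2|t|}\Big|.$$

**(I) Monotonicity** ([H1], [E, Chapter 4]). For smooth $f$,
$$\frac d{dt}\int f\,d\gamma_t=\int(\square f-\phi^2f)\,d\gamma_t,\tag{1}$$
and likewise about any other spacetime centre.

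We list the standard consequences. First,
$$\int_{M_t}\rho(p-x,a)\,dp\le C\qquad\text{for all }x,\ t\text{ and }a>0.\tag{2}$$
Hence the area in any ball of radius $r$ is at most $Cr^2$, Gaussian integrals pass to weak limits, and $\int|x|^k\,d\gamma_t\le C|t|^{k/2}$ for $k=0,1,2$.

Second, along any blow-up sequence,
$$\int_{-2}^0\int\phi^2\,d\gamma^i_t\,dt\to0.\tag{3}$$

Third, if $f\ge0$, $\square f=0$ and $x\in M_t$, then
$$f(x,t)\le\int_{M_{t-a}}f(p,t-a)\,\rho(p-x,a)\,dp.\tag{4}$$
For a point $X=(x,t)$ of the flow, the density ratio
$$\Theta(X,r)=\int_{M_{t-r^2}}\rho(p-x,r^2)\,dp$$
is continuous, is nondecreasing in $r$, and tends to $1$ as $r\to0$.

Finally, $|\nabla\rho(z,a)|+|\partial_a\rho(z,a)|\le C\rho(z,2)$ for $\frac12\le a\le1$. So (2) gives
$$\int_{M_t}|\rho(p-x,1-\tau)-\rho(p,1)|\,dp\le C(|x|+\tau)\qquad(0\le\tau\le\tfrac12).\tag{5}$$

**(II) Local regularity** ([W], [E, Chapter 5]). There is an absolute constant $\varepsilon\in(0,1)$ with the following property. If $\Theta(X',r')\le1+2\varepsilon$ for all $r'\le r$ and all points $X'$ of the flow in $B_r(x)\times(t-r^2,t]$, then $|A|\le C/r$ on $M_t\cap B_{r/2}(x)$.

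By monotonicity and (5), the single inequality $\Theta(X,r)\le1+\varepsilon$ implies this hypothesis at scale $r/C$. Thus
$$\Theta(X,r)\le1+\varepsilon\quad\Longrightarrow\quad|A|\le C/r\ \text{ on }M_t\cap B_{r/C}(x).\tag{6}$$

**(III) Local Gauss–Bonnet** ([I, Theorem 4]). If the flow is defined on $[t-r^2,t]$, then
$$\int_{t-r^2}^t\int_{M_u\cap B_r(x)}|A|^2\,d\mathcal H^2\,du\le Cr^2.\tag{7}$$
The constant depends only on the genus and the area ratios of the initial surface.

## 3. Flat limits

**Lemma 1.** *Let $N_i\subset\mathbb R^3$ be closed embedded surfaces whose area measures converge to a Radon measure $\mu$. Suppose that $\int_{N_i\cap B_R}|A|\to0$ for every $R$. Then there is a unit vector $e$ such that $\mu$ is invariant under all translations orthogonal to $e$.*

*Proof.* Pass to a subsequence so that the images of the area measures under $x\mapsto(x,\nu(x))$ converge to a measure $V$ on $\mathbb R^3\times S^2$. It projects to $\mu$.

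For $w\in\mathbb R^3$, the tangent field $\nu\times w$ on $N_i$ is the gradient of $x\cdot w$ rotated by a right angle. Its flow $\Phi_u$ therefore preserves both area and the function $x\cdot w$. Along an orbit, $|\partial_u\nu|\le|w||A|$. So
$$\int_{N_i\cap B_R}\max_{|u|\le1}|\nu(\Phi_ux)-\nu(x)|\,dx\le2|w|\int_{N_i\cap B_{R+|w|}}|A|\to0.$$
Hence, for $x\in N_i\cap B_R$ outside a set of area $o(1)$,
$$\big(\Phi_ux,\ \nu(\Phi_ux)\big)=\big(x+u\,\nu(x)\times w,\ \nu(x)\big)+o(1)\qquad(|u|\le1).\tag{8}$$
Since $\Phi_1$ preserves area, $V$ is invariant under $(x,a)\mapsto(x+a\times w,a)$ for every $w$. It remains to show that all normals in $\operatorname{spt}V$ agree up to sign.

Suppose that $(p,a),(q,b)\in\operatorname{spt}V$ with $a\ne\pm b$. The planes $p+a^\perp$ and $q+b^\perp$ meet, so by the invariance and a translation we may assume $p=q=0$. Let $v$ be a unit vector orthogonal to $a$ and $b$. By the coarea formula there are regular values $c_i\to0$ such that the plane curves
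$$\Gamma_i=N_i\cap B_2\cap\{x\cdot v=c_i\}$$
satisfy $\int_{\Gamma_i}|A|\to0$.

Apply (8) with $w=v\times a$. Since $(0,a)\in\operatorname{spt}V$, we obtain curves in $N_i$ that converge to the segment $[-v,v]$ and along which $\nu\to a$. They meet $\Gamma_i$ at points $p_i\to0$ with $\nu(p_i)\to a$. In the same way we find $q_i\in\Gamma_i$ with $q_i\to0$ and $\nu(q_i)\to b$.

The orbits of $\nu\times v$ through $p_i$ and $q_i$ stay in $\Gamma_i$ for $|u|\le1$. So $\nu\to a$ uniformly on the first orbit and $\nu\to b$ on the second. These two curves lie in one plane and converge to segments that cross transversally at their midpoints. They therefore intersect for large $i$. At the intersection $\nu$ is close to both $a$ and $b$, which is impossible because $N_i$ is embedded. ∎

## 4. The barrier

Let $X=(x,t)$ be a point of the flow. A chord $y-x$, with $y\in M_t\setminus\{x\}$, is *steep* if its angle with the normal line at $x$ is at most $\pi/3$. Define the *separation*
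$$s(X)=\text{the length of a shortest steep chord at }X,$$
with $s(X)=\infty$ if there is none.

On a compact time interval, smoothness and embeddedness give $|(y-x)\cdot\nu(x)|=O(|y-x|^2)$. So the steep triples $(x,y,t)$ form a compact set. In particular, $s$ is lower semicontinuous and has a positive lower bound on such an interval.

Fix $\theta\in(0,\frac12)$ and a blow-up sequence $M^i$. Constants $C$ do not depend on $\theta$, while constants $C_\theta$ may. For a point $X$ of $M^i$ with time in $[-1,-\theta]$, put
$$\ell(X)=\max\{r\le\min(1,s(X)):\ \Theta(X,r)\le1+\varepsilon\}.$$
For each $i$ we have $\sigma_i:=\inf\ell>0$, since $\Theta(X,r)\to1$ uniformly by Dini's theorem.

**Proposition 2.** *There are smooth functions $W_i\ge\theta|x|^2$ on $\mathbb R^3\times[-1,-\theta]$ with the following properties.*

*(a) $\square W_i>0$ on $M^i$, and $\int W_i\,d\gamma^i_t\le C\theta$ for all $t\in[-1,-\theta]$.*

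*(b) Suppose that, along a subsequence, $X_i$ are points of $M^i$ with $W_i(X_i)\le1$ and $\ell(X_i)\to0$. Then $s(X_i)\to0$, and the angle between any shortest steep chord at $X_i$ and the normal line tends to $0$.*

*Proof.* **Step 1: construction.** Let $U=B_{1+\theta^{-1/2}}\times[-2,-\theta]$. Let $\alpha_i$ and $\beta_i$ be the spacetime measures $|A|^2\,d\mathcal H^2dt$ and $\phi^2\,d\mathcal H^2dt$ of $M^i$, restricted to $U$. By (7), $\alpha_i$ has mass at most $C_\theta$. By (3), $\beta_i$ has mass at most $\delta_i^2$ for some positive $\delta_i\to0$.

Call a parabolic ball $P(X,r)=B_r(x)\times(t-r^2,t+r^2)$ *heavy* if $r\ge\sigma_i$ and $\beta_i(P(X,r))\ge\delta_ir^2$. By the Vitali covering lemma there are disjoint heavy balls $P((p_j,u_j),r_j)$ whose fivefold enlargements cover all heavy balls. Disjointness gives $\sum r_j^2\le\delta_i$.

Let $\omega_i$ be the sum of $\alpha_i$ and point masses of size $r_j^2/\delta_i$ at the points $(p_j,u_j-26r_j^2)$. Its mass is at most $C_\theta+1$. Let $\chi_i$ be a smooth nondecreasing function equal to $0$ on $(-\infty,\sigma_i^2/2]$ and to $1$ on $[\sigma_i^2,\infty)$. Define
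$$W_i(x,t)=\theta\,(|x|^2+5t+5)+\kappa\int\chi_i(t-u)\,\rho(x-p,t-u)\,d\omega_i(p,u),$$
where $\kappa>0$ will be chosen in a moment.

Direct computation gives $\square(|x|^2+5t)=1$ and, for $t>u$,
$$\square\,\rho(x-p,t-u)=\frac{|(x-p)^\perp|^2}{4(t-u)^2}\,\rho(x-p,t-u)\ge0.$$
So $\square W_i>0$. By (2) and the bound $\rho(x,-t)\le1/(4\pi\theta)$, we have $\int W_i\,d\gamma_t^i\le C\theta+\kappa C_\theta$. Choose $\kappa$, independent of $i$, so that $\kappa C_\theta\le\theta$. This proves (a).

On $P((p_j,u_j),5r_j)$ we have $|x-p_j|<5r_j$ and $r_j^2<t-(u_j-26r_j^2)<51r_j^2$. There the $j$th point mass contributes at least $\kappa/(C\delta_i)$ to $W_i$. Hence, for large $i$, a point with $W_i\le1$ lies in no heavy ball.

**Step 2: the blow-up is static.** Let $X_i=(x_i,t_i)$ be as in (b). It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Put $\ell_i=\ell(X_i)\ge\sigma_i$ and
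$$N^i_t=\ell_i^{-1}\big(M^i_{t_i+\ell_i^2t}-x_i\big),\qquad t\le0.$$
Fix $L\ge2$. For large $i$, the ball $P(X_i,L\ell_i)$ is not heavy and its past half lies in $U$. On $U$ we have $|\vec H|^2\le2\phi^2+C_\theta$. Therefore
$$\int_{-L^2}^0\int_{N^i_t\cap B_L}|\vec H|^2\,d\mathcal H^2dt\le2\delta_iL^2+C_\theta L^4\ell_i^2\to0.$$
For $f\in C_c^1(\mathbb R^3)$,
$$\frac d{dt}\int_{N^i_t}f=\int_{N^i_t}\big(Df\cdot\vec H-f|\vec H|^2\big).$$
So, along a subsequence, the area measures of $N^i_t$ converge to a single measure $\mu$, uniformly for $t$ in bounded subsets of $(-\infty,0]$.

Every point of $\operatorname{spt}\mu$ is a limit of points of $N_0^i$. Conversely, let $z$ be such a limit. Since $\Theta\ge1$, we have $\int\rho(p-z,a)\,d\mu(p)\ge1$ for all $a>0$. Letting $a\to0$ shows that $z\in\operatorname{spt}\mu$.

**Step 3: the blow-up is flat.** The integral $\iint|A|^2\rho$ is scale invariant. So for fixed $L\geq 2$ and large $i$,
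$$1\ge W_i(X_i)\ge\kappa\int_{-L^4}^{-L^2}\frac{e^{-1/4}}{4\pi|t|}\Big(\int_{N^i_t\cap B_L}|A|^2\Big)dt.$$
Thus some $t\in[-L^4,-L^2]$ satisfies
$$\int_{N^i_t\cap B_L}|A|^2\le\frac{C}{\kappa\log L}.$$
Let $L\to\infty$ sufficiently slowly with $i$. By Step 2, the chosen slices converge to $\mu$. By Cauchy–Schwarz they satisfy the hypothesis of Lemma 1. So $\mu$ is invariant under translations orthogonal to some unit vector $e$.

**Step 4: the chords.** By (6) and the definition of $\ell$, the surfaces $N^i_0$ have uniformly bounded curvature in a fixed ball about $0$. Along a subsequence they therefore consist, near $0$, of a fixed number of graphs converging in $C^1$. So near $0$ the measure $\mu$ is a finite sum of area measures of $C^1$ discs. One of these passes through $0$ with normal $\lim\nu(X_i)$. This normal is $\pm e$, since otherwise the translates of the disc would fill an open subset of $\operatorname{spt}\mu$ near $0$.

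Pass to a subsequence with $s(X_i)/\ell_i\to d\in[1,\infty]$. No point $ue$ with $0<|u|<d$ lies in $\operatorname{spt}\mu$, because nearby points of $N_0^i$ would give steep chords that are too short. By translation invariance,
$$\operatorname{spt}\mu\cap\{0<|z\cdot e|<d\}=\emptyset.\tag{9}$$

Suppose $d=\infty$. Then $\mu$ is $k$ times area on the plane $e^\perp$, and $k$ is an integer by the description of $\mu$ near $0$. Thus
$$\Theta(X_i,\ell_i)=\int_{N^i_{-1}}\rho(p,1)\,dp\to k.$$
But $\ell_i<\min(1,s(X_i))$ for large $i$, so $\Theta(X_i,\ell_i)=1+\varepsilon$ by the maximality of $\ell_i$. This is a contradiction.

Hence $d<\infty$, and $s(X_i)\to0$. Any limit $z$ of rescaled shortest steep chords lies in $\operatorname{spt}\mu$ and satisfies $|z|=d$ and $|z\cdot e|\ge d/2$. By (9), $z=\pm de$. This proves (b). ∎

## 5. The maximum principle

**Lemma 3.** *Let $h_i\to0$ be positive. Let $b_i$ be smooth solutions of $\square b_i=0$ on $M^i_t$, $t\in[-1,-\theta]$, with $b_i\le\min(1,\sqrt{s/h_i})$ at $t=-1$. Then, for large $i$,*
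$$b_i\le\sqrt{s/h_i}+W_i\qquad\text{for all }t\in[-1,-\theta].$$

*Proof.* Suppose this fails for infinitely many $i$. For these $i$, the function
$$G(x,y,t)=\sqrt{|y-x|/h_i}+W_i(x,t)-b_i(x,t)$$
has a negative minimum on the compact set of steep triples. It is attained at some $(x,y,t)$ with $t>-1$, and $y-x$ is a shortest steep chord at $X_i=(x,t)$.

Since $b_i\le1$, we have $W_i(X_i)\le1$ and $\ell(X_i)\le s(X_i)\le h_i\to0$. By Proposition 2(b), for large $i$ the angle $\psi$ between $z=y-x$ and the normal line at $x$ is less than $\pi/3$. So all nearby triples are steep, and the minimum is an unconstrained local minimum. In particular, $n=z/|z|$ is normal to $M^i_t$ at $y$.

Choose orthonormal tangent bases $e_1,e_2$ at $x$ and $e_1',e_2'$ at $y$ with
$$e_1=e_1',\qquad e_2=\cos\psi\;e_2'+\sin\psi\;n.$$
Let $\partial_j^2$ be the second derivative obtained by moving $x$ and $y$ simultaneously along the geodesics with velocities $e_j$ and $e'_j$. Put $\mathcal L=\frac d{dt}-\partial_1^2-\partial_2^2$. At the minimum, $\mathcal LG\le0$.

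On functions of $x$ alone or of $y$ alone, $\mathcal L$ equals $\square$. In particular $\mathcal Lz=0$. Let $f(z)=|z|^{1/2}$ and $v=e_2'-e_2=(1-\cos\psi)e_2'-\sin\psi\,n$. Then
$$\mathcal Lf=-D^2f(v,v)=\frac{\sin^2\psi-2(1-\cos\psi)^2}{4|z|^{3/2}}=\frac{(1-\cos\psi)(3\cos\psi-1)}{4|z|^{3/2}}\ge0.$$
Hence $\mathcal LG\ge\square W_i>0$, a contradiction. ∎

## 6. Proof of Theorem B

For $t<0$ and $h>0$, consider the scale-invariant statement
$$S(t,h):\qquad\gamma_t\big(\{s>h\sqrt{-t}\}\big)>\tfrac12 .$$

**Claim.** *If $\theta$ is small enough, there is $\tau>0$ such that $S(t,h)$ implies $S(\theta t,h)$ whenever $-\tau\le t<0$ and $0<h\le\tau$.*

*Proof.* If there is no such $\tau$, there are counterexamples $(t_i,h_i)\to(0,0)$. Take the blow-up sequence with $\lambda_i=|t_i|^{-1/2}$. The open set $\{s>h_i\}\subset M^i_{-1}$ has $\gamma^i_{-1}$-measure greater than $\frac12$, whereas
$$E_i=\{s>h_i\sqrt\theta\}\subset M^i_{-\theta}$$
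has $\gamma^i_{-\theta}$-measure at most $\frac12$.

Choose a smooth function $b_i:M^i_{-1}\to[0,1]$, supported in $\{s>h_i\}$, with $\int b_i\,d\gamma^i_{-1}=\frac12$. Extend it forward in time by solving $\square b_i=0$. Then $0\le b_i\le1$, and (1) and (3) give
$$\int b_i\,d\gamma^i_{-\theta}\to\tfrac12.$$

At time $-\theta$ we have two upper bounds for large $i$:

- On $E_i$, (4) and (5) give $b_i\le\frac12+C(|x|+\theta)$.
- Off $E_i$, Lemma 3 gives $b_i\le\theta^{1/4}+W_i$.

Integrating, and using Proposition 2(a) and $\int|x|\,d\gamma^i_{-\theta}\le C\sqrt\theta$, we get
$$\int b_i\,d\gamma^i_{-\theta}\le\tfrac12\,\gamma^i_{-\theta}(E_i)+C\theta^{1/4}\le\tfrac14+C\theta^{1/4}.$$
Since $C$ does not depend on $\theta$, this is a contradiction for small $\theta$. ∎

Fix such a $\theta$, so small that also $C\theta<\frac12$ in Proposition 2(a).

Since the tangent flow is nonempty, there are points of the flow converging to $(0,0)$. Their density ratios are at least $1$, so $\gamma_t$ has mass at least $1$ for every $t<0$. On the compact time interval $[-\tau,-\theta\tau]$ the separation has a positive lower bound. Hence there is $h\in(0,\tau]$ such that $S(t,h)$ holds on this interval. By the Claim and induction, $S(t,h)$ holds for all $t\in[-\tau,0)$.

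Now let $M^i$ be a blow-up sequence converging to $m\sqrt{-t}\,\Sigma$. For large $i$,
$$\gamma^i_{-1}(\{s>h\})>\tfrac12>\gamma^i_{-1}(\{W_i>1\}).$$
So there are points $X_i=(x_i,-1)$ of $M^i$ with $s(X_i)>h$ and $W_i(X_i)\le1$. By Proposition 2(b), $\ell(X_i)\ge r_0$ for some $r_0>0$. Thus $1\le\Theta(X_i,r)\le1+\varepsilon$ for all $r\le r_0$. Since $\theta|x_i|^2\le1$, we may assume $x_i\to x$. In the limit,
$$1\le m\int_{\sqrt{1+r^2}\,\Sigma}\rho(p-x,r^2)\,dp\le1+\varepsilon\qquad(0<r\le r_0).$$
As $r\to0$, the integral tends to $1$ if $x\in\Sigma$ and to $0$ otherwise. Therefore $x\in\Sigma$ and $m\le1+\varepsilon<2$. So $m=1$, which proves Theorem B and with it Theorem A. ∎
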